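# Why Is Compress-and-Forward Within a Factor of Two of Optimal in D2D-Aided Fog Networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasik, Simeone, and Shamai showed that, in a Fog-Radio Access Network (F-RAN) with edge caching and Device-to-Device (D2D) links, a strategy built on compress-and-forward attains the minimum Normalized Delivery Time (NDT) up to a factor of two. A short, self-contained proof of this theorem is given. The achievable NDT is written as a cut-set bound plus a remainder smaller than one, which removes the linear-programming converse and the case analysis of the original proof. The interference alignment used by the strategy is established by a union bound, with no Diophantine approximation. The argument covers all parameter values, sharpens the factor to $2-1/\min\{M,K\}$ for $M$ edge nodes and $K$ users, and extends to pipelined delivery.

## I. Introduction

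In an F-RAN, Edge Nodes (ENs) serve users over a shared wireless channel, drawing on local caches and on fronthaul links to a cloud. Interference can be handled in the cloud, at the ENs, or, when D2D links are present, by the users. Each choice has a cost in storage or in latency. The main theorem of Karasik, Simeone, and Shamai [1, Prop. 7] states that a mixture of four basic schemes is always within a factor of two of the minimum NDT. This paper gives a simpler proof of that theorem, including the achievability of the four schemes.

**Related Work:** The NDT, and a factor-of-two theorem without D2D links, are due to Sengupta, Tandon, and Simeone [2]. The converse in [1] extends theirs. It is a linear program whose constraints reveal the signals of some users and the contents of some ENs to a decoder. The ratio of the bounds is then estimated in five regimes, the last of which splits into four cases. Only two of these cases use more than the two elementary cut-set constraints.

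On the achievability side, [1] and [2] rely on the degrees of freedom of the constant X-channel. That result, which was brought to edge caching in [3], was obtained by Motahari *et al.* [4] from the monomial construction of Cadambe and Jafar [5] and a Khintchine–Groshev theorem on manifolds. Wang's version [6] scales the streams at random but still needs such a theorem. For the interference channel, Wu, Shamai, and Verdú [7] superpose many layers from a fixed finite alphabet. Stotz and Bölcskei [8] showed that such inputs need only an algebraic independence condition on the channel, by appealing to Hochman's theorem on self-similar measures [9].

**Main Contributions:** We make two simplifications.

First, we observe that the achievable NDT and the cut-set bound are both linear on either side of the cache size $1/M$, and that they agree at cache sizes $0$ and $1$. Comparing them at $1/M$ therefore proves the theorem in all regimes at once, with an additive gap below one.

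Second, we give the layers of the alignment scheme independent random weights, so that a union bound shows them to be decodable. The alphabets come from [4], [5], the layering comes from [7], [8], and averaging over a random direction is the classical device behind Marstrand's projection theorem [10]. To our knowledge, this elementary proof of real interference alignment has not appeared before.

The schemes, their mixture, and the two cut-set constraints are those of [1], [2], and all are proved here. The only outside tools are Fano's inequality, the random coding theorem for discrete memoryless channels, and the log-determinant bound for Gaussian channels. We do not revisit the separate result of [1] on the exact NDT for two ENs and two users.

**Organization:** Sec. II recalls the model, and Sec. III constructs the four schemes. Sec. IV gives the upper and lower bounds, from which the theorem follows in Sec. V. Sec. VI treats pipelined delivery, and Sec. VII concludes.

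**Notation:** We write $[A]=\{1,\dots,A\}$, $x^+=\max\{x,0\}$, and $n=\min\{M,K\}$. Logarithms are binary. We set $1/0=\infty$, $1/\infty=0$, and $0\cdot\infty=0$, and we ignore the rounding of fragment sizes and durations to integers.

## II. System Model

The model is that of [1]. There are $M\ge2$ ENs and $K\ge2$ users, each with one antenna. The library consists of $N\ge K$ independent files $f_1,\dots,f_N$, each uniform on $L$ bits. User $k$ requests file $f_{d_k}$ and receives

$$y_k[t]=\sum_{m=1}^M h_{km}x_m[t]+z_k[t],\tag{1}$$

where $\mathbb E|x_m[t]|^2\le P$ and the noise is i.i.d. $\mathcal{CN}(0,1)$. The entries of $\mathbf H=(h_{km})$ are drawn i.i.d. from a continuous distribution, stay constant during delivery, and are known to all nodes.

### A. Caching, Delivery, and D2D Transmission

Given a fractional cache size $\mu\in[0,1]$, a fronthaul rate $r_F\ge0$, and a D2D rate $r_D\ge0$, a serial policy has five stages.

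1. *Caching.* Before the demands and $\mathbf H$ are known, EN $m$ stores a function $s_{m,i}$ of each file $f_i$, with $H(s_{m,i})\le\mu L$.
2. *Fronthaul.* In $T_F$ symbols, the cloud sends EN $m$ a function $\mathbf u_m$ of the library, the demands, and $\mathbf H$, with $H(\mathbf u_m)\le T_Fr_F\log P$.
3. *Edge.* In $T_E$ symbols, EN $m$ transmits a function of its cache, $\mathbf u_m$, the demands, and $\mathbf H$.
4. *D2D.* In $T_D$ symbols, each user broadcasts a message of entropy at most $T_Dr_D\log P$ to the others over its own link. Each D2D symbol is a function of the sender's channel outputs, $\mathbf H$, and earlier D2D symbols.
5. *Decoding.* Each user estimates its file from its channel outputs, the D2D messages, its demand, and $\mathbf H$.

A sequence of policies is *feasible* if, for almost every $\mathbf H$, the largest error probability over all users and demands vanishes as $L\to\infty$.

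Call $\mathbf H$ *generic* if it is not a zero of any nonzero polynomial with integer coefficients. There are countably many such polynomials, and each vanishes with probability zero, by induction on the number of variables. Hence $\mathbf H$ is almost surely generic, and its square submatrices are then invertible. We fix a generic $\mathbf H$ throughout. Constants may depend on it, but not on $P$ or $L$.

### B. Performance Metric

The fronthaul, edge, and D2D NDTs are

$$\delta_X=\lim_{P\to\infty}\lim_{L\to\infty}\frac{T_X}{L/\log P},\qquad X\in\{F,E,D\}.\tag{2}$$

The definition in [1] carries an expectation sign on $T_X$, but the proofs there evaluate the limits at a fixed channel realization, and we do the same. The minimum NDT $\delta^*$ is the infimum of $\delta_F+\delta_E+\delta_D$ over feasible policies. Accordingly, a scheme *achieves* given NDTs if it approaches them arbitrarily closely. We abbreviate

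$$\tau_F=\frac{K}{Mr_F},\qquad \tau_E=\frac Kn,\qquad \tau_D=\frac{K}{nr_D}.\tag{3}$$

### C. Pipelined Transmission

Under pipelined delivery, stages 2–4 run simultaneously for $T$ symbols, and each node uses only what it has already received. The minimum NDT $\delta_{\rm P}^*$ is defined by normalizing $T$ as in (2).

## III. Delivery Strategies for Edge Caching with D2D Cooperation

We construct four schemes: Interference Alignment (IA), Compress-and-Forward (CF), cloud-aided Soft-Transfer (ST), and cache-aided Zero-Forcing (ZF). Each splits every file into $M$ equal subfiles. In IA and CF, EN $m$ caches subfile $m$ of every file. In ST it caches nothing, and in ZF everything.

Each scheme consists of *links*, where a link carries one message to one user. The following standard lemma lets us work with a single channel use.

**Lemma 1.** *Suppose that each link has an alphabet of size $A$ and that the nodes process each channel use separately. Suppose also that, when the links' symbols are independent and uniform, each is guessed by its user with error probability at most $\epsilon$. Then all links simultaneously support any rate below $(1-\epsilon)\log A-1$, for all demands.*

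*Proof.* Draw an independent codebook with i.i.d. uniform entries for each link. Whatever the messages are, even if some coincide, the other codewords then act as independent memoryless noise. Each link is thus a discrete memoryless channel from symbol to guess, whose mutual information is at least $(1-\epsilon)\log A-1$ by Fano's inequality. Below this rate, the error probability averaged over the codebooks vanishes. So does its sum over the finitely many links and demand vectors, and we fix codebooks that do at least as well as the average. ∎

### A. Interference Alignment

**Proposition 1.** *With $\mu=1/M$, IA achieves $\delta_F=\delta_D=0$ and*

$$\delta_E=\frac{M+K-1}{M}=\tau_E+\frac{n-1}{M}.$$

*Proof.* There are $KM$ links. Link $(k,m)$ carries subfile $m$ of $f_{d_k}$ from EN $m$ to user $k$.

*Alphabets.* Fix an integer $q\ge2$ and put $\nu=M(K-1)$. Consider the polynomials in the $\nu$ gains $\{h_{jm}:j\ne k,\ m\in[M]\}$ that have degree less than $q$ in each gain and coefficients in $\{0,\dots,q-1\}$. Let $\mathcal A_k\subset\mathbb C$ be the set of their values. Since $\mathbf H$ is generic, $|\mathcal A_k|=A\triangleq q^{q^\nu}$. For $w_1,\dots,w_M\in\mathcal A_k$, the sum $\sum_mh_{jm}w_m$ behaves as follows.

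- If $j=k$, it determines $w_1,\dots,w_M$, because $\mathbf H$ is generic and $h_{k1},\dots,h_{kM}$ do not occur in the $w_m$. It takes $A^M$ values.
- If $j\ne k$, it is a polynomial in the same $\nu$ gains, with degree at most $q$ in each and coefficients in $\{0,\dots,Mq-1\}$. It takes at most $B\triangleq(Mq)^{(q+1)^\nu}$ values.

Note that $\log B/\log A\to1$ as $q\to\infty$. Let $\eta>0$ be the least distance between two distinct values of the same sum, over all $j$ and $k$. These finite sets do not depend on $P$, so $\eta$ is a constant. We need no estimate of it.

*Layers.* Put $V=A^MB^{K-1}$ and $\ell=\lfloor\log P/\log(2V)\rfloor$. The symbol of link $(k,m)$ is a vector $\mathbf w_{km}\in\mathcal A_k^\ell$. Draw $\boldsymbol\theta=(\boldsymbol\theta_1,\dots,\boldsymbol\theta_K)\in\mathbb C^{K\ell}$ with independent entries uniform on the unit disc, and let EN $m$ send

$$x_m=\rho\sum_{k=1}^K\boldsymbol\theta_k^T\mathbf w_{km},\qquad \rho=\frac{c\sqrt P}{\ell},\tag{4}$$

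where the constant $c>0$ is small enough that $|x_m|\le\sqrt P$ always. User $j$ receives

$$y_j=\rho\,\boldsymbol\theta^T\mathbf a+z_j,\qquad \mathbf a=\Big(\sum_mh_{jm}\mathbf w_{km}\Big)_{k\in[K]}\in\mathbb C^{K\ell}.$$

By the two properties above, $\mathbf a$ determines the desired symbols $\mathbf w_{j1},\dots,\mathbf w_{jM}$ and has at most $V^\ell$ possible values. Any two of these differ by at least $\eta$ in some coordinate.

*Decoding.* User $j$ chooses the possible value $\mathbf a'$ that minimizes $|y_j-\rho\,\boldsymbol\theta^T\mathbf a'|$. It can prefer a given $\mathbf a'\ne\mathbf a$ only if

$$\rho\,|\boldsymbol\theta^T(\mathbf a-\mathbf a')|\le2|z_j|.$$

Pick a coordinate in which $\mathbf a$ and $\mathbf a'$ differ by at least $\eta$, and condition on $z_j$ and on the other entries of $\boldsymbol\theta$. The inequality confines the remaining entry to a disc of radius $2|z_j|/(\rho\eta)$, so its probability is at most $4\,\mathbb E|z_j|^2/(\rho\eta)^2=4/(\rho\eta)^2$. Since $P\ge(2V)^\ell$, the union bound shows that some user errs with probability at most

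$$\frac{4KV^\ell}{(\rho\eta)^2}\le\frac{4K}{(c\eta)^2}\,\ell^2\,2^{-\ell},\tag{5}$$

which vanishes as $P\to\infty$. For each $P$, fix a $\boldsymbol\theta$ that does at least as well as this average.

By Lemma 1, each link delivers its $L/M$ bits at rate $(1-o(1))\,\ell\log A$. Hence $\delta_E=\log(2V)/(M\log A)$, which tends to $(M+K-1)/M$ as $q\to\infty$. ∎

### B. Compress-and-Forward, Soft-Transfer, and Zero-Forcing

The other three schemes differ only in where the channel matrix is inverted.

**Proposition 2.** *The following triples $(\delta_F,\delta_E,\delta_D)$ are achievable: $(0,\tau_E,0)$ by ZF with $\mu=1$; $(\tau_F,\tau_E,0)$ by ST with $\mu=0$; and $(0,\tau_E,\tau_D)$ by CF with $\mu=1/M$.*

*Proof.* Split each subfile into $n$ packets of $L/(Mn)$ bits, numbered $0,\dots,n-1$. Use $KM$ rounds of equal length, indexed by $(k,m)\in[K]\times[M]$. Round $(k,m)$ activates users $k+i$ (mod $K$) and ENs $m+i$ (mod $M$) for $0\le i<n$. Its $i$th link carries packet $i$ of subfile $m+i$ of the file requested by user $k+i$. Every requested packet is sent exactly once, and every EN is active in a fraction $n/M$ of the rounds.

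In a given round, let $\mathbf G$ be the invertible $n\times n$ channel matrix of the active nodes, and let $\mathbf w$ be the vector of link symbols. The alphabet consists of the points of modulus at most $c\sqrt P$ in the square grid of spacing $\log P$. The constant $c>0$ is small enough that all entries of $\mathbf w$, $\mathbf G\mathbf w$, and $\mathbf G^{-1}\mathbf w$ have modulus at most $\sqrt P$. The alphabet size satisfies $\log A\sim\log P$.

Let $Q$ round each entry of its argument to the nearest Gaussian integer of modulus at most $\sqrt P$. A rounded entry takes $\log P+O(1)$ bits to describe. If $|s|\le\sqrt P$, then $|Q(s)-s|\le\sqrt2$, as rounding toward zero shows. Therefore

$$|Q(s+z)-s|\le|Q(s)-(s+z)|+|z|\le\sqrt2+2|z|.\tag{6}$$

The schemes are as follows.

- *ZF.* The ENs send $\mathbf G^{-1}\mathbf w$, and each user keeps its entry of $\mathbf y$.
- *ST.* The cloud gives each EN its entry of $Q(\mathbf G^{-1}\mathbf w)$ to send, and each user keeps its entry of $\mathbf y$.
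- *CF.* The ENs send $\mathbf w$. Each user broadcasts its entry of $Q(\mathbf y)$ and then computes its entry of $\mathbf G^{-1}Q(\mathbf y)$.

In each case, by (6), the user obtains its symbol with mean squared error $O(1)$. The grid spacing tends to infinity, so by Chebyshev's inequality the nearest grid point is correct with probability tending to one. Lemma 1 gives each link the rate $(1-o(1))\log P$, whence $\delta_E=KM/(Mn)=\tau_E$.

In ST, each fronthaul link carries one rounded entry for a fraction $n/M$ of the channel uses, so $\delta_F=(n/M)\tau_E/r_F=\tau_F$. In CF, each D2D link carries at most one rounded entry per channel use, so $\delta_D=\tau_E/r_D=\tau_D$ suffices. ∎

## IV. Bounds on the Minimum NDT for Serial Delivery

### A. Upper Bound and Achievable Strategy

Splitting every file among several schemes in fixed proportions averages their cache sizes and their NDT triples. Define

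$$\gamma=\min\Big\{\frac{n-1}{M},\ \frac{M-1}{M}\,\tau_F,\ \tau_D\Big\}.\tag{7}$$

**Proposition 3.** *The following NDT is achievable:*

$$\delta_{\rm ach}=\tau_E+(1-M\mu)^+\tau_F+\gamma\,\min\Big\{M\mu,\ \frac{M(1-\mu)}{M-1}\Big\}.\tag{8}$$

*Proof.* At $\mu=0$, ST achieves $\tau_E+\tau_F$. At $\mu=1$, ZF achieves $\tau_E$. At $\mu=1/M$, we achieve $\tau_E+\gamma$ by taking the best of three options, which match the three terms of (7): IA; ZF on a fraction $1/M$ of each file with ST on the rest; and CF. File-splitting interpolates linearly between these three points, which gives (8). ∎

This is the strategy of [1, Prop. 3], and (8) is its NDT written in one line. Appendix A expands (8) into the five expressions listed there.

### B. Lower Bound

**Proposition 4.** *Every feasible policy has $\delta_E\ge\tau_E$ and $\delta_F\ge(1-M\mu)^+\tau_F$. Consequently,*

$$\delta^*\ge\tau_E+(1-M\mu)^+\tau_F.\tag{9}$$

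*Proof.* See Appendix B. ∎

## V. Characterization of the Minimum NDT for Serial Delivery

We can now prove the main result.

**Proposition 5.** *For all $M,K\ge2$, $N\ge K$, $\mu\in[0,1]$, and $r_F,r_D\ge0$,*

$$\delta^*\le\delta_{\rm ach}\le\delta^*+\gamma,\tag{10}$$

*and*

$$\delta_{\rm ach}\le\Big(1+\min\Big\{\frac{n-1}{\max\{M,K\}},\ \frac1{r_D}\Big\}\Big)\delta^*\le\Big(2-\frac1n\Big)\delta^*.\tag{11}$$

*In particular, the strategy of Proposition 3 is optimal to within a factor of two.*

*Proof.* The first two terms of (8) form the lower bound (9), and the third is at most $\gamma$. This gives (10). For (11), use $\delta^*\ge\tau_E$ together with

$$\frac{\gamma}{\tau_E}\le\min\Big\{\frac{n(n-1)}{MK},\ \frac1{r_D}\Big\}$$

and $MK=n\max\{M,K\}$. ∎

Inequality (11) also contains [1, Cor. 1]: the factor is at most $1+\epsilon$ whenever $r_D\ge1/\epsilon$. The additional threshold condition imposed there on $r_D$ is not needed.

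## VI. Pipelined Delivery

The same ingredients settle the pipelined case. The proof of Proposition 4 applies with $T_F=T_E=T$ and gives

$$\delta_{\rm P}^*\ge\max\{\tau_E,\ (1-M\mu)^+\tau_F\}.\tag{12}$$

Conversely, a serial scheme yields the pipelined NDT $\max\{\delta_F,\delta_E,\delta_D\}$ by block-Markov encoding [1], [2]. Cut each file into $J$ blocks and use $J+2$ slots. In slot $j$, run the fronthaul stage of block $j$, the edge stage of block $j-1$, and the D2D stage of block $j-2$. Then let $J\to\infty$.

The strategy of [1, Prop. 8] uses ST alone when $r_F\ge n/M$. Otherwise, put $\alpha=Mr_F/n<1$ and $\beta=\min\{r_D,1-\alpha\}$, and define

$$\mu_1=\frac{1-\alpha}{M+(n-1)/\tau_F},\qquad \mu_2=1-\alpha-\beta+\frac\beta M,\tag{13}$$

so that $\mu_1\le(1-\alpha)/M\le\mu_2$. The strategy then has three ranges.

- For $\mu<\mu_1$, it sends a fraction $M\mu$ of each file by IA and the rest by ST.
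- For $\mu\ge\mu_2$, it sends fractions $\alpha$, $\beta$, and $1-\alpha-\beta$ by ST, CF, and ZF, which takes cache size $\mu_2$.
- In between, it splits the files between the first mixture at $\mu_1$ and the second at $\mu_2$.

Let $\delta_{\rm P,ach}$ denote its NDT. The next statement covers [1, Props. 9 and 10].

**Proposition 6.** *For all parameter values, $\delta_{\rm P,ach}\le\delta_{\rm P}^*+(n-1)/M\le2\delta_{\rm P}^*$. Moreover, (12) is an equality if $r_F\ge n/M$. For $r_F<n/M$, it is an equality if $\mu\ge\mu_2$, if $\mu\le\mu_1$ and $r_F>0$, or if $r_D\ge1-\alpha$.*

*Proof.* See Appendix C. ∎

## VII. Conclusions

The factor of two has a single source. The strategy of [1] meets the cut-set bound with empty caches and with full caches, and at cache size $1/M$ it exceeds the bound by at most $(\min\{M,K\}-1)/M<1$. The alignment scheme behind this last estimate needs only finite alphabets and a union bound. The exact minimum NDT for general $M$ and $K$ is not determined by this argument, and the stronger converse of [1] remains relevant to that question.

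## Appendix

### A. The Five Regimes of Proposition 3

The thresholds of [1] are

$$r_F^{\rm th}=\frac{K(M-1)}{M(n-1)},\qquad r_D^{\rm th}=\max\Big\{\frac{\max\{M,K\}}{n-1},\ \frac{M^2r_F}{(M-1)n}\Big\}.$$

They record which term attains the minimum in (7). Indeed, $r_F\le r_F^{\rm th}$ says that the first term is at most the second, and $r_D>r_D^{\rm th}$ says that the third is smaller than both. Substituting into (8) gives the expressions of [1, Prop. 3]:

| Regime | $\mu\le1/M$ | $\mu>1/M$ |
|---|---|---|
| $r_D\le r_D^{\rm th}$, $r_F\le r_F^{\rm th}$ | $(M+K-1)\mu+(1-M\mu)(\tau_E+\tau_F)$ | $\frac{M\mu-1}{M-1}\tau_E+(1-\mu)\frac{M+K-1}{M-1}$ |
| $r_D\le r_D^{\rm th}$, $r_F>r_F^{\rm th}$ | $\tau_E+(1-\mu)\tau_F$ | $\tau_E+(1-\mu)\tau_F$ |
| $r_D>r_D^{\rm th}$ | $\tau_E+M\mu\tau_D+(1-M\mu)\tau_F$ | $\tau_E+\frac{M(1-\mu)}{M-1}\tau_D$ |

### B. Proof of Proposition 4

Let user $k$ request $f_k$. Write $\mathbf f=(f_1,\dots,f_K)$, let $\mathbf f'$ denote the other files, and let $\mathbf X$ and $\mathbf Y$ collect all channel inputs and outputs. By induction on time, the D2D messages are functions of $\mathbf Y$, and hence so are all the users' estimates. Fano's inequality gives

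$$KL-o(L)\le I(\mathbf f;\mathbf Y\mid\mathbf f').\tag{14}$$

We bound the right-hand side in two ways. First, each input covariance matrix has trace at most $MP$, and $\mathbf H$ has rank $n$. Therefore

$$I(\mathbf f;\mathbf Y\mid\mathbf f')\le I(\mathbf X;\mathbf Y)\le T_E\log\det(\mathbf I+MP\,\mathbf H\mathbf H^\dagger)=T_E\,(n\log P+O(1)).$$

Second, given $\mathbf f'$, the inputs are functions of the fronthaul messages and of the cached contents $s_{m,k}$ with $m\in[M]$ and $k\in[K]$. By data processing,

$$I(\mathbf f;\mathbf Y\mid\mathbf f')\le\sum_{m,k}H(s_{m,k})+\sum_mH(\mathbf u_m)\le MK\mu L+MT_Fr_F\log P.$$

Divide by $L$, and let $L\to\infty$ and then $P\to\infty$. This gives $K\le n\delta_E$ and $K(1-M\mu)\le Mr_F\delta_F$, as claimed. If $r_F=0$ and $\mu<1/M$, the second bound shows that no policy is feasible, so both sides of (9) are infinite. ∎

### C. Proof of Proposition 6

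If $r_F\ge n/M$, then $\tau_F\le\tau_E$, and ST meets (12). Assume now that $r_F<n/M$.

For $\mu\ge\mu_2$, the triple is $(\alpha\tau_F,\tau_E,\beta\tau_D)$. Its largest entry is $\tau_E$, so (12) is met.

For $\mu\le\mu_1$, the mixture of IA and ST has the triple

$$\big((1-M\mu)\tau_F,\ \tau_E+(n-1)\mu,\ 0\big).$$

If $r_F>0$, the first two entries are equal at $\mu_1$, and the first is the larger below $\mu_1$, so (12) is met. If $r_F=0$, then $\mu_1=1/M$, and both bounds are infinite below $\mu_1$.

In either case, this mixture has NDT $\tau_E+(n-1)\mu_1$ at $\mu_1$. Since $\mu_1\le1/M$, interpolation on $[\mu_1,\mu_2)$ gives

$$\delta_{\rm P,ach}\le\tau_E+\frac{n-1}{M}\le\delta_{\rm P}^*+\frac{n-1}{M}.$$

The factor of two follows from $\delta_{\rm P}^*\ge1$.

Finally, let $r_D\ge1-\alpha$, so that $\mu_2=(1-\alpha)/M$. For $\mu\le\mu_2$, send a fraction $M\mu$ by CF and the rest by ST. The triple is $((1-M\mu)\tau_F,\tau_E,M\mu\tau_D)$. Its last entry is at most $\tau_E$ because $M\mu\le r_D$, so (12) is met. ∎
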